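\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Soft pion distribution at a finite collision rate within the Zubarev approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of soft pions in a gas with a nonequilibrium pion chemical potential $\mu$ without assuming that their number is conserved. Near the chiral limit, the elastic collisions that establish $\mu$ also annihilate soft pions. To leading logarithmic accuracy, the chemical potential felt by a pion at rest is reduced by the factor $(2/\pi)\arctan(m\tau)$, averaged over the collision time $\tau$ of the thermal pions. This removes the Bose singularity at $\mu=m$ and raises the condensation threshold above the pion mass. For the opposite case of a cold gas we obtain the rate of pion number loss in the presence of a condensate in closed form.
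\end{abstract}
\maketitle

\section{Introduction}

Hadron yields in heavy-ion collisions are close to those of a gas in chemical equilibrium \cite{Andronic}, but pion spectra show an excess at low transverse momentum. This excess has long been described by a Bose distribution with a pion chemical potential $\mu$ not far below the pion mass $m$ \cite{Kataja,Gerber}. Fits to LHC data give $\mu=134.9$ MeV \cite{Begun} and $\mu=126.2\pm3.8$ MeV \cite{Vitiuk}. The same form is used to test hybrid hydrodynamic models \cite{Ferreira}.

Blaschke, R\"opke, Voskresensky and Morozov \cite{BRVM} founded this description on Zubarev's nonequilibrium statistical operator (NSO) \cite{ZMR}. They treat the pion number as a relevant observable and find a Bose distribution, with a condensate once $\mu$ reaches $m$. Their starting assumption is that the elastic and absorptive times of soft pions enclose the freeze-out time, $\tau_{\rm el}\ll t_{\rm fo}<\tau_{\rm abs}$. The two times enter as independent quantities.

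In this paper we replace that assumption by a calculation. For a hot gas near the chiral limit, $\tau_{\rm abs}/\tau_{\rm el}$ turns out to be fixed by the collision time $\tau$ of the thermal pions. Soft pions relax to
\begin{equation}
f_p=\frac{T}{E_p-\eta_p\,\mu},\qquad \eta_0=\frac2\pi\,\overline{\arctan(m\tau)},\qquad \frac{\tau_{\rm abs}}{\tau_{\rm el}}=\frac1{1-\eta_0},
\label{main}
\end{equation}
where the bar is a thermal average. The function $\eta_p$ for all soft momenta is given in Eq.~(\ref{eta}). The distribution and the condensate equation of Ref.~\cite{BRVM} are the limit $m\tau\to\infty$. The derivation uses chiral power counting, and Eq.~(\ref{main}) holds at leading order in $\ln(T/m)$.

Number-changing reactions in a pion gas have been studied in Refs.~\cite{Goity,VBRS,Song}. The closest work is that of Lu and Moore \cite{LuMoore}, who computed the $2\leftrightarrow4$ rate in chiral perturbation theory for a small, momentum-independent $\mu$ and no condensate. Field theory at nonzero $\mu$ has been developed with the pion number held fixed \cite{FFGN,KV}. Condensates with inelastic reactions have been treated in scalar models by estimates and numerically \cite{Moore,Lenk}.

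Two ideas are taken from elsewhere. Soft emission and absorption lower the chemical potential at small momenta, as is known for photons \cite{SZ} and gluons \cite{Huang,Blaizot}. Soft radiation from a dense medium is governed by the collisional width of the emitters \cite{Knoll}. To our knowledge the resulting pion distribution (\ref{main}) has not been obtained before.

\section{The nonequilibrium statistical operator method}

One selects relevant observables $B_n$ and forms the generalized Gibbs state $\rho_{\rm rel}\propto\exp(-\sum_n\lambda_nB_n)$ that reproduces their averages. The NSO is \cite{ZMR}
\begin{equation}
\rho(t)=\lim_{\varepsilon\to0}\varepsilon\int_{-\infty}^tdt'\,e^{-\varepsilon(t-t')}e^{-iH(t-t')}\rho_{\rm rel}(t')\,e^{iH(t-t')} .
\end{equation}
Let $H=H_0+H_{\rm int}$, where the $B_n$ commute with each other and with $H_0$. To second order in $H_{\rm int}$,
\begin{equation}
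\frac{d\langle B_n\rangle}{dt}=-\int_{-\infty}^0dt'\,e^{\varepsilon t'}\big\langle[H_{\rm int}(t'),[H_{\rm int},B_n]]\big\rangle_{\rm rel}.
\label{second}
\end{equation}
This is the golden rule, written with the exact correlation functions of $H_0$.

In Ref.~\cite{BRVM} all elastic collisions belong to $H_{\rm int}$, so that every pion is on its mass shell. Here the collisions among thermal pions are included in $H_0$, and only their coupling to soft pions is expanded.

We need one exact property of the correlation functions. Let the thermal pions have Hamiltonian $H_h$ and number $N_h$, with $[H_h,N_h]=0$, and let their state be $\propto e^{-(H_h-\mu N_h)/T}$. For an operator $O$ with $[N_h,O]=qO$, define $S_O(\omega)=\int dt\,e^{i\omega t}\langle O^\dagger(t)O\rangle$. Inserting common eigenstates of $H_h$ and $N_h$ gives
\begin{equation}
S_{O^\dagger}(-\omega)=e^{-(\omega-q\mu)/T}S_O(\omega).
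\label{KMS}
\end{equation}
A process that delivers energy $\omega$ and $q$ pions to the thermal gas is therefore balanced at the chemical potential $q\mu$.

\section{Model for soft pions in a hot pion gas}

We use the leading chiral Lagrangian for the unit four-vector $\Sigma=(\sigma,\vec\pi)/F$,
\begin{equation}
{\cal L}=F^2\left[\tfrac12\,\partial_\alpha\Sigma\cdot\partial^\alpha\Sigma+m^2\Sigma_0\right],
\label{L}
\end{equation}
in the regime $m\ll T\ll F$. Thermal shifts of the mass are absorbed in $m$.

A thermal pion of momentum $\ell$ collides at the rate $\nu_\ell=1/\tau_\ell$. This is the loss term of the linearized Boltzmann operator, and its typical size is $\nu\sim T^5/F^4$ \cite{GL}. We take $\nu_\ell$ as input and allow any value of $m/\nu$. For a soft pion of energy $E_p=(p^2+m^2)^{1/2}\ll T$ we put
\begin{equation}
\kappa=\max(E_p,\nu),\qquad L=\ln(T/\kappa),
\end{equation}
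and assume $|\mu|\lesssim\max(m,\nu)$.

Choose $\Lambda$ with $\kappa\ll\Lambda\ll T$, and call momenta above $\Lambda$ hard. Write the soft field $\phi^a$ as a chiral rotation of the hard field, $\Sigma=\exp(\phi^aX^a/F)\Sigma_h$, where $X^a$ are the axial generators. Expanding Eq.~(\ref{L}) in $\phi$ gives the current-algebra couplings \cite{Weinberg}
\begin{equation}
{\cal L}_{\rm int}=\frac1F\,\partial_\alpha\phi^aA^{a\alpha}+\frac1{2F^2}\,\epsilon^{abc}\phi^a\partial_\alpha\phi^b\,V^{c\alpha},
\label{Lint}
\end{equation}
up to signs that do not affect the rates. Here $A$ and $V$ are the axial and isospin currents of the hard pions. The one-pion part of $A$ carries no soft momentum and drops out.

The vertices (\ref{Lint}) are of order $p\cdot\ell/F^2$. The omitted ones contain $m^2$ or a product of two soft momenta in place of $p\cdot\ell$, and are smaller by a ratio of soft to hard momenta. Collisions among four soft pions are suppressed in the same way. They also vanish on every Bose distribution, so the suppression persists close to the Bose pole.

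Reactions $2\leftrightarrow4$ among hard pions change $\mu$ at a rate of order $T^9/F^8\sim\nu^2/T$ \cite{LuMoore}. This is slow on the time scale $1/\kappa$ that controls the correlation functions below. In those functions we may thus set $[H_h,N_h]=0$.

\section{The relevant statistical operator}

\subsection{Soft occupation numbers as relevant observables}

We take $H_h$, $N_h$ and the soft occupation numbers as relevant observables:
\begin{equation}
\rho_{\rm rel}\propto\exp\Big\{-\frac1T\Big[H_h-\mu N_h+\sum_{{\bf p},a}(E_p-h_p)\,a^\dagger_{{\bf p}a}a_{{\bf p}a}\Big]\Big\}.
\end{equation}
Then $f_p=[e^{(E_p-h_p)/T}-1]^{-1}$. The multiplier $h_p$ is a momentum-dependent chemical potential, and it parametrizes any isotropic, isospin-symmetric distribution.

Equation (\ref{Lint}) describes four processes and their inverses.
\begin{itemize}
\item Through $V$, a soft pion $p$ scatters into a soft state $k$, or it is absorbed together with a soft pion $k$. Both processes have $q=0$.
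\item Through $A$, a soft pion and one hard pion turn into two hard pions ($q=+1$), or a soft pion and two hard pions turn into one ($q=-1$).
\end{itemize}
The second process of each pair lowers the total pion number by two. We call these the crossed processes. They are forbidden when all pions are on shell.

For the vector coupling, current conservation reduces the vertex $(p\pm k)_\alpha V^\alpha$ to $2p_\alpha V^\alpha$. The sum over the isospin of the second soft pion gives a factor 2. The kernels for scattering ($+$) and pair absorption ($-$) are therefore
\begin{equation}
K_\pm=\frac{p_\alpha p_\beta\,S^{\alpha\beta}(p\mp k)}{2F^4E_pE_k},\qquad
S^{\alpha\beta}(Q)=\int d^4x\,e^{iQx}\langle V^{3\alpha}(x)V^{3\beta}(0)\rangle .
\label{K}
\end{equation}
Let $W_\pm$ be the rates at which a soft pion is absorbed through $A$ with $q=\pm1$. Equation (\ref{KMS}) fixes all inverse rates. Using $f_p/(1+f_p)=e^{-(E_p-h_p)/T}$, Eq.~(\ref{second}) becomes
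\begin{align}
\frac{\dot f_p}{f_p}={}&\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3}\Big\{K_+(1+f_k)\big[e^{(h_k-h_p)/T}-1\big]+K_-f_k\big[e^{-(h_k+h_p)/T}-1\big]\Big\}\nonumber\\
&+W_+\big[e^{(\mu-h_p)/T}-1\big]+W_-\big[e^{-(\mu+h_p)/T}-1\big].
\label{kin}
\end{align}
The rates found below are much smaller than $E_p$ and $\kappa$. This justifies the Markov form and the omission of pair averages $\langle a_{\bf p}a_{-\bf p}\rangle$.

No logarithmic approximation has been made in Eq.~(\ref{kin}). Without the crossed terms it is solved by $h_p=\mu$, which is the distribution of Ref.~\cite{BRVM}. We show below that $W_->0$ whenever the hard pions collide.

The equation then obeys a maximum principle. Let $T$ be constant, and suppose that $|\mu(t)|\le\mu_*$ and $|h_p|\le\mu_*$ initially, with $\mu_*>0$. If some $h_p$ reaches $\mu_*$, no bracket in Eq.~(\ref{kin}) is positive and the last one is negative. Hence $h_p$ decreases. The signs are reversed at $h_p=-\mu_*$, so the bound holds at all times.

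The same argument, applied at the largest $|h_p|$, shows that a stationary solution with $\mu\ne0$ satisfies
\begin{equation}
|h_p|<|\mu|\quad\text{for every soft }p .
\end{equation}
Soft pions thus never acquire the full chemical potential of the gas. We now compute the deficit.

\subsection{Processes with two soft pions}

Let $g_\ell$ be the Bose distribution of the hard pions and $n=(1,\hat{\boldsymbol\ell})$. Define
\begin{equation}
w=p\cdot n=E_p-{\bf p}\cdot\hat{\boldsymbol\ell},\qquad
\overline{X}=\frac6{T^3}\int\frac{d^3\ell}{(2\pi)^3}\,g_\ell(1+g_\ell)\,X .
\end{equation}
The average is normalized, with $\overline w=E_p$ and $\overline{w^2}=E_p^2+p^2/3$.

For $Q\ll T$ the current correlator follows from the linearized Boltzmann equation. Write its collision operator as $\nu_\ell-G$, where $G$ is the gain term. The two charged species give
\begin{equation}
p_\alpha p_\beta S^{\alpha\beta}(Q)=\frac{2T^3}{3}\,{\rm Re}\,\overline{w\,(\nu_\ell-G-iQ\cdot n)^{-1}w}.
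\label{S}
\end{equation}

Consider the window $\kappa\ll k<\Lambda$, where $E_k\simeq k$ and $f_k\simeq T/k$. If $\theta$ is the angle between ${\bf k}$ and $\boldsymbol\ell$, then $(p\mp k)\cdot n=w\mp k(1-\cos\theta)$. The integral over $\theta$ is dominated by a narrow cone, $\theta^2\sim\kappa/k$. Dropping $G$ for the moment, we need
\begin{equation}
\int d\cos\theta\,\frac{\nu_\ell}{[k(1-\cos\theta)\mp w]^2+\nu_\ell^2}\simeq\frac{\pi}{k}\,\Theta_\pm,\qquad
\Theta_\pm=\frac12\pm\frac1\pi\arctan(w\tau_\ell).
\label{Theta}
\end{equation}

The gain term can indeed be dropped. The $\pi\pi$ amplitude has no forward singularity, so a collision almost always takes the pion out of the cone. In detail, the first term in $G$ contains two resolvents, each with an angular integral of order $k^{-1}\ln(k/\kappa)$. It is therefore of order $\nu/k^2$ up to logarithms. Since $\Theta_\pm\gtrsim\nu/\kappa$, its relative size is $\kappa/k$ up to logarithms, and it contributes to the $k$ integral only near $k\sim\kappa$. The finite mass and the thermal dispersion of the hard pions give corrections of relative order $k/T$, again up to logarithms.

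Combining Eqs.~(\ref{K}), (\ref{S}) and (\ref{Theta}), we find
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}K_\pm f_k=\frac{T^4\;\overline{w^2\Theta_\pm}}{12\pi F^4E_p}\int_\kappa^\Lambda\frac{dk}{k}.
\label{Klog}
\end{equation}
The region $k\lesssim\kappa$ supplies only a constant under the logarithm.

\subsection{Processes with one soft pion}

In the reaction $p+\ell_3\to\ell_1+\ell_2$ the three hard momenta are almost parallel, with $\ell_3=\ell_1+\ell_2$. The invariants are $s=2w\ell_3$, $t=-2w\ell_1$ and $u=-2w\ell_2$. Weinberg's amplitude \cite{Weinberg}, squared and summed over the hard isospins, is
\begin{equation}
\sum|M|^2=\frac{2(s^2+t^2+u^2)}{F^4}=\frac{8w^2}{F^4}\,(\ell_1^2+\ell_2^2+\ell_3^2).
\end{equation}
Because the axial vertex in Eq.~(\ref{Lint}) is linear in $p$, this expression also applies slightly off shell and to the crossed reaction.

A relative transverse momentum $q_\perp$ costs the energy $x=q_\perp^2\ell_3/(2\ell_1\ell_2)$. The two-body phase space is
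\begin{equation}
d\Phi_2=\frac{d\ell_1\,dx}{8\pi\ell_3}\,\delta(\pm w-x-\Delta),
\end{equation}
where the lower sign refers to the crossed reaction. The shift $\Delta=\delta_1+\delta_2-\delta_3$ is made from the deviations $\delta_i=E_{\ell_i}-\ell_i$ of the dispersion law.

Each hard line decays as $e^{-\nu_it/2}$. Collisions that return the lines to the cone are negligible, as above. The delta function therefore becomes a Lorentzian of half-width $\nu_{123}=(\nu_1+\nu_2+\nu_3)/2$. We integrate over $x>0$ and $d^3\ell_3/[(2\pi)^32\ell_3]$, and include the flux factor $1/2E_p$ and the symmetry factor $1/2$:
\begin{align}
W_\pm=\frac1{16\pi^3F^4E_p}\int_\Lambda^\infty d\ell_1\,d\ell_2\,&(\ell_1^2+\ell_2^2+\ell_3^2)\,g_3(1+g_1)(1+g_2)\nonumber\\
&\times\int\frac{d\Omega}{4\pi}\,w^2\Big[\frac12+\frac1\pi\arctan\frac{\pm w-\Delta}{\nu_{123}}\Big].
\label{W}
\end{align}
Both rates are positive.

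The integral (\ref{W}) is logarithmic for $\ell_1\ll\ell_2=\ell$, and equally for $\ell_2\ll\ell_1$. In the first region $1+g_1\to T/\ell_1$, $\nu_{123}\to\nu_\ell$ and $\Delta\to0$. With $\int d\ell\,\ell^2g(1+g)=\pi^2T^3/3$, the two regions give
\begin{equation}
W_\pm=\frac{T^4\;\overline{w^2\Theta_\pm}}{12\pi F^4E_p}\int_\Lambda^T\frac{d\ell_1}{\ell_1}.
\label{Wlog}
\end{equation}
The coefficient equals that in Eq.~(\ref{Klog}), which came from the other vertex. The arbitrary scale $\Lambda$ cancels in the sum.

\subsection{Distribution function and condensate}

We linearize Eq.~(\ref{kin}) in $h/T$ and $\mu/T$, and set $h_k=\mu$ in the logarithmic window. The result will confirm this, because those modes relax faster than the mode $p$ and have $h_k=\mu\,[1-O(\nu/k)]$. Equations (\ref{Klog}) and (\ref{Wlog}) give
\begin{equation}
\frac{\dot f_p}{f_p}=\frac{T^3L}{12\pi F^4E_p}\Big[\overline{w^2\Theta_+}\,(\mu-h_p)-\overline{w^2\Theta_-}\,(\mu+h_p)\Big].
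\label{lin}
\end{equation}
With $h_p=E_p-T/f_p$ this is the closed equation
\begin{equation}
\dot f_p=\Gamma_p\Big[\frac T{E_p}-\Big(1-\frac{\eta_p\mu}{E_p}\Big)f_p\Big],
\label{closed}
\end{equation}
where
\begin{equation}
\Gamma_p=\frac{(E_p^2+p^2/3)\,T^3L}{12\pi F^4},\qquad
\eta_p=\frac2\pi\,\frac{\overline{w^2\arctan(w\tau_\ell)}}{E_p^2+p^2/3}.
\label{eta}
\end{equation}
Both $\Gamma_p$ and $1-\eta_p$ have relative errors of order $1/L$. For $p\gg m,\nu$ the amplitude damping $\Gamma_p/2$ equals the known equilibrium value $p^2T^3\ln(T/p)/(18\pi F^4)$ \cite{Smilga}. The new quantity is $\eta_p$, which lies strictly between 0 and 1 and does not enter at $\mu=0$.

Equation (\ref{closed}) has three consequences.

First, its stationary solution is Eq.~(\ref{main}). At fixed $T$ and $\tau_\ell$, a distribution that starts below $T/(E_p-\eta_pm)$ stays below it for any history with $\mu(t)\le m$. For rare collisions, $\nu\ll m$,
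\begin{equation}
1-\eta_p=\frac{2\bar\nu}{\pi}\,\frac{E_p}{E_p^2+p^2/3},\qquad f_0\big|_{\mu=m}=\frac{\pi T}{2\bar\nu},
\label{tail}
\end{equation}
with $\bar\nu=\overline{\nu_\ell}$. The Bose singularity is cut off by the collision rate. For $\nu\gg m$, $\eta_0$ tends to zero and the softest pions do not feel $\mu$.

Second, consider a small condensate, with density $n_0\ll m^2T$ so that it does not disturb the modes in the window. Its amplitude is damped at half the difference of the loss and gain rates, which is half the coefficient of $f_0$ in Eq.~(\ref{closed}):
\begin{equation}
\frac{d\langle a_0\rangle}{dt}=-im\langle a_0\rangle-\frac{\Gamma_0}2\Big(1-\frac{\eta_0\mu}m\Big)\langle a_0\rangle .
\label{cond}
\end{equation}
The on-shell equation of Ref.~\cite{BRVM} corresponds to $\eta_0=1$, for which a condensate is stationary at $\mu=m$. According to Eq.~(\ref{cond}) it decays there, and it grows only above
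\begin{equation}
\mu_c=\frac m{\eta_0}\simeq m+\frac{2\bar\nu}\pi\qquad(\nu\ll m).
\end{equation}
The expression $m/\eta_0$ is controlled for $m\tau\gtrsim1$, where $\eta_0$ is large compared with its error.

Third, put $h_0=\mu=m$ in Eq.~(\ref{lin}). Only the crossed term survives, and it gives the net annihilation rate of a pion at rest. We compare it with the rate $1/\tau_{\rm el}=\Gamma_0$ at which the same mode thermalizes:
\begin{equation}
\frac1{\tau_{\rm abs}}=\Gamma_0(1-\eta_0)\simeq\frac{m\,\bar\nu\,T^3L}{6\pi^2F^4},\qquad
\frac{\tau_{\rm abs}}{\tau_{\rm el}}\simeq\frac{\pi m}{2\bar\nu}\qquad(\nu\ll m).
\label{abs}
\end{equation}

\subsection{Comparison with the $2\leftrightarrow4$ collision term}

For $\nu\ll m$ the crossed rate is of order $F^{-8}$. It must then also follow from on-shell six-pion reactions, without any use of widths. This gives an independent check.

Let two soft pions $(p,a)$ and $(k,b)$ be absorbed during a hard elastic collision with amplitude $M_4$. The double soft theorem \cite{ACK} gives
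\begin{equation}
M_6=\frac1{F^2}\sum_{i=1}^4\pm\,\epsilon^{abc}I^c_i\,\frac{w_i}{w_i+k(1-\cos\theta_i)}\,M_4 ,
\end{equation}
where $I_i^c$ is the isospin generator of leg $i$. For $k\gg E_p$, the square of the $i$th fraction integrates over $\cos\theta_i$ to $w_i/k$. Interference terms are smaller by $E_p/k$, up to logarithms. The isospin factor, summed over $b$ and averaged over $a$, is $\frac23\vec I^{\,2}=\frac43$.

The number $R$ of hard collisions per unit volume and time obeys $2R=3\,(T^3/6)\,\bar\nu$. The four legs therefore contribute
\begin{equation}
\frac1{2E_p}\int\frac{k\,dk}{8\pi^2}\,\frac Tk\,\frac4{3F^4}\,\frac{\overline w}k\,4R=\frac{T^4\bar\nu L}{12\pi^2F^4}.
\end{equation}
This equals the sum of Eqs.~(\ref{Klog}) and (\ref{Wlog}) with $\Theta_-\simeq\nu_\ell/(\pi w)$. Equation (\ref{eta}) resums this part of the $2\leftrightarrow4$ term to all orders in $\nu/m$.

\subsection{Cold gas with a condensate}

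For $T\ll m$ and densities $n\ll F^2m$ there is no collinear enhancement. The pion number changes when four slow pions annihilate into two pions of energy $2m$. This rate can be found without a logarithmic approximation.

We obtain the amplitude by the method of Refs.~\cite{Brown,Voloshin}, in units $m=F=1$. Incoming pions at rest along one isospin axis are generated by the positive-frequency solution of $\ddot\vartheta=-\sin\vartheta$, where $\vartheta$ is the chiral angle:
\begin{equation}
\vartheta=4\arctan\frac{ze^{-it}}4,\qquad \dot\vartheta^2=2(\cos\vartheta-1)=-\frac{16y}{(1+y)^2},\qquad y=\frac{z^2e^{-2it}}{16}.
\end{equation}
By Eq.~(\ref{L}), fluctuations along this axis have the squared mass $\cos\vartheta$, and transverse ones have $\cos\vartheta+\dot\vartheta^2$. At $k^2=3$ they obey
\begin{equation}
\ddot\xi+4\xi=\frac{8cy}{(1+y)^2}\,\xi,
\end{equation}
with $c=1$ and $c=3$ respectively.

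Put $\xi=e^{2it}(1+b\,y+\dots)$. The first order in $y$ gives $b=2c$. At second order the source is $16c(c-1)y^2e^{2it}$, which is on shell. Equating it to $Mz^4e^{-2it}/4!$ gives $M=\frac32c(c-1)$, that is $M=0$ along the axis and $M=9$ transverse to it.

Only two rank-two tensors are quartic in an isovector $\psi$. The amplitude for four pions in the isospin state $\psi$ is therefore, up to a sign,
\begin{equation}
M_{ab}(\psi)=\frac{9m^2}{F^4}\,(\psi\cdot\psi)\big[(\psi\cdot\psi)\delta_{ab}-\psi_a\psi_b\big].
\end{equation}

Now let $\psi$ be the nonrelativistic field, normalized by $\langle\psi^\dagger\cdot\psi\rangle=n$. The number of reactions per unit volume and time is $\frac12\Phi_2\sum_{ab}\langle:\!|M_{ab}|^2\!:\rangle/[(4!)^2(2m)^4]$, with $\Phi_2=\sqrt3/16\pi$. Each reaction removes two pions. Including the inverse reaction by Eq.~(\ref{KMS}),
\begin{equation}
\dot n=-\frac{9\sqrt3}{16384\,\pi F^8}\,\big(1-e^{-2\mu/T}\big)\langle:\!D^2+N^2D\!:\rangle,\qquad N=|\psi|^2,\quad D=|\psi\cdot\psi|^2 .
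\label{cold}
\end{equation}
We assume here that the fast pions scatter away before they stimulate further decays.

In the relevant state, $\psi$ is a condensate amplitude plus a Gaussian field with density $r$ per species. The normal-ordered average is obtained by applying $\exp(r\,\partial_\psi\cdot\partial_{\psi^*})$, with
\begin{equation}
\partial_\psi\cdot\partial_{\psi^*}\,N^iD^j=i(i+2+4j)\,N^{i-1}D^j+4j^2N^{i+1}D^{j-1}.
\end{equation}
A condensate with number density $n_0$ and isospin density $n_I$ has $N=n_0$ and $D=D_0\equiv n_0^2-n_I^2$. Hence
\begin{align}
\langle:\!D^2+N^2D\!:\rangle={}&D_0(D_0+n_0^2)+(32D_0+4n_0^2)\,n_0r\nonumber\\
&+(112D_0+94n_0^2)\,r^2+400\,n_0r^3+300\,r^4 .
\label{poly}
\end{align}
The relative corrections are of order $T/m$ and $n/F^2m$.

The last coefficient corresponds to $\sum|M|^2=(300/4!)\,81m^4/F^8=2025m^4/2F^8$, which is the value of Ref.~\cite{LuMoore}. The remaining terms extend their low-temperature rate to any condensate fraction and any isospin of the condensate. Such correlation factors are familiar from recombination in atomic gases \cite{KSS}.

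\section{Discussion}

The hierarchy $\tau_{\rm el}\ll t_{\rm fo}<\tau_{\rm abs}$ requires $m\tau\gg1$ in a hot gas. Making the elastic collisions faster does not improve it, since it lowers $\tau_{\rm abs}/\tau_{\rm el}$. Even for $m\tau\gg1$, Eq.~(\ref{tail}) shows that the Bose form is reliable only for $E_p-\mu\gg\bar\nu$.

The stationary distribution (\ref{main}) is reached only if $\mu$ is maintained, for example by the expansion. Otherwise the hard $2\leftrightarrow4$ reactions lower $\mu$ as well, and near threshold they do so faster than the zero mode relaxes. Equation (\ref{closed}) still holds at each instant, and $T/(E_p-\eta_pm)$ remains an upper envelope.

For orientation we use the estimates of Ref.~\cite{BRVM}, $\tau=1/(n\langle\sigma v\rangle)$ with $\langle\sigma v\rangle=7$--$10$ mb, and take $\tau$ independent of momentum.
\begin{center}
\begin{tabular}{cccc}
\hline
$n$ (fm$^{-3}$) & $m\tau$ & $\eta_0$ & $\tau_{\rm abs}/\tau_{\rm el}$\\
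\hline
1 & 0.7--1.0 & 0.39--0.50 & 1.6--2.0\\
0.3 & 2.3--3.3 & 0.74--0.81 & 3.8--5.3\\
\hline
\end{tabular}
\end{center}
At $T=\mu=m$, a Bose function with chemical potential $\eta_0\mu$ then gives $f_0$ between 1 and 5. The fit of Ref.~\cite{Begun}, with $T=138$ MeV, implies $f_0\approx30$ for charged pions and more than $10^3$ for neutral ones.

These numbers are an extrapolation. At the LHC $m\approx T$, so the logarithm is not large, and the expansion in $T/F$ is poor. A finite mass also moves the crossed process further off shell, which should weaken the effect. The estimate indicates only that $m\tau$ is not large in the fireball, so that conservation of the soft pion number cannot be taken for granted. It suggests fitting spectra with a momentum-dependent chemical potential $\eta_p\mu$.

In the cold gas the assumption of Ref.~\cite{BRVM} is well satisfied. For a neutral condensate without a thermal cloud, Eqs.~(\ref{cold}) and (\ref{poly}) with $F=92$ MeV give $-\dot n/n\approx0.27\,{\rm fm}^8\,n^3$. At $n=0.05$ fm$^{-3}$ the lifetime is about $3\times10^4$ fm/$c$.

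\section{Conclusions}

We have extended the NSO description of overpopulated pions to a finite collision rate. Keeping the thermal collisions in $H_0$ leads to the kinetic equation (\ref{kin}), in which the loss of soft pions follows from the same interaction that thermalizes the gas. Its stationary solutions have a soft chemical potential strictly below that of the thermal pions.

At leading logarithmic order the deficit is given by Eq.~(\ref{eta}) for any value of $m\tau$. It determines the soft distribution, the condensation threshold and the absorptive time that was assumed in Ref.~\cite{BRVM}. For a cold gas the corresponding loss rate is given by Eqs.~(\ref{cold}) and (\ref{poly}). A controlled calculation at $T\approx m$, including resonances, remains to be done.

\end{document}
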